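# Orientation-resolved upper limits from narrow-band searches for gravitational waves from known pulsars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narrow-band searches look for continuous gravitational waves from known pulsars without assuming that the wave is locked to the electromagnetic pulse. Their upper limits are averaged over the direction of the spin axis, and are therefore set by stars seen almost edge-on. This paper proves, within the usual Gaussian-noise description of the 5-vector pipeline, that such a limit implies an explicit 95% limit for each orientation separately. The new limit is lower than the published one whenever the inclination satisfies $|\cos\iota|>0.37$, by up to a factor of 2.2. With the inclinations measured from their wind nebulae, the amplitude limits for the Crab pulsar, Vela and J2229+6114 fall by 15%, 14% and 37%. The limits on their radiated power fall by 28%, 26% and 61%. The factors do not depend on the noise level, so they apply both to the second LIGO observing run and to the latest results from the fourth. For the Crab, the best narrow-band limit goes from about 2% to about 1.7% of the spin-down limit. No new strain data are analyzed.

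## I. Introduction

A spinning neutron star with a non-axisymmetric mass distribution emits a continuous wave (CW) near twice its rotation frequency. *Targeted* searches take the CW phase from the pulsar ephemeris. *Narrow-band* searches scan a small region of frequency and spin-down around it, and so remain sensitive if the emitting component does not rotate exactly with the crust.

Narrow-band searches were first run on initial LIGO and Virgo data [1, 2], and then on the first Advanced LIGO run [3]. The search of the second run (O2) set upper limits (ULs) for 33 pulsars [4]. Searches of O3 [5], of the first part of O4 [6] and of its first two parts (O4ab) [7] have followed. The last of these covers 34 pulsars and is the most sensitive that I know of. Its tightest result relative to the spin-down limit is for the Crab: about 2% in amplitude, or 0.04% in power.

These ULs give the amplitude at which 95% of a population of injected signals is recovered. Almost all the missed signals come from edge-on stars, so the UL is needlessly weak for a star known to be oriented otherwise.

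Using the orientation is not a new idea. Ref. [1] repeated its injections with the Crab geometry of Ng and Romani [8]. Searches for Sco X-1 use an inclination-dependent effective amplitude [9] or injections at the orbital inclination [10]. Dergachev and Papa compute orientation-dependent ULs directly from the data [11], and Venikoudis and Bruno derive them for the radiometer search [12]. The statistical model used below follows the sensitivity estimates of Refs. [13, 14].

What is added here is a proven inequality that converts a published narrow-band UL into a limit for any given orientation, together with the tighter limits that follow. It allows for the unequal polarization weights of the 5-vector statistic and for an unknown distribution of grid losses. It needs neither the data nor the noise spectrum.

Sec. II describes the signal and the pipeline. Sec. III derives the inequality, Sec. IV introduces the targets and Sec. V gives the limits. Sec. VI concludes.

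## II. Background

### A. The signal

Let $h_0$ be the strain amplitude, $\iota$ the inclination of the spin axis, $\psi$ the polarization angle and $\xi=|\cos\iota|$. The two wave polarizations are in quadrature, with amplitudes $h_0(1+\xi^2)/2$ and $h_0\xi$ [15]. In a basis fixed on the sky, the complex amplitudes $H_1,H_2$ satisfy

$$|H_{1,2}|^2=\frac{h_0^2}{8}\left[g^2\pm(1-\xi^2)^2\cos4\psi\right],\qquad g^2=1+6\xi^2+\xi^4 .\tag{1}$$

The total wave amplitude is $H_0=h_0g/2$. The ellipticity is proportional to $h_0$. The fraction of the spin-down power carried by the CW is $(h_0/h_{\rm sd})^2$, where $h_{\rm sd}$ is the spin-down limit.

### B. The 5-vector narrow-band pipeline

At each template the pipeline [16] filters the data with two orthogonal sidereal responses $A_1,A_2$ and obtains estimators $\hat H_1,\hat H_2$. Its statistic is $S=|A_1|^4|\hat H_1|^2+|A_2|^4|\hat H_2|^2$.

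Choose the labels, and the origin of $\psi$, so that $w=|A_2|^2/|A_1|^2\le1$. The noise in $|A_j|^2\hat H_j$ has variance proportional to $|A_j|^2$. In Gaussian noise and suitable units,

$$S=\|v+Dn\|^2,\qquad D={\rm diag}(1,1,\sqrt w,\sqrt w),\tag{2}$$

where $n$ is a standard normal vector in four dimensions and $v$ is the signal. Since $\|v\|^2\propto|H_1|^2+w^2|H_2|^2$, Eq. (1) gives

$$b\equiv\|v\|=\kappa\,m\,h_0\,g_\psi,\qquad g_\psi^2=g^2+s(1-\xi^2)^2\cos4\psi,\qquad s=\frac{1-w^2}{1+w^2}.\tag{3}$$

The unknown constant $\kappa$ contains the noise level, the observing time and the mean grid loss. The factor $m$ has mean 1 and describes how the loss varies with the position of the signal inside a grid cell.

As in Refs. [13, 14], a signal counts as missed when $S$ at its best template does not exceed the outlier threshold $t^2$. The miss probability is $M(v)=P(S\le t^2)$.

Anderson's theorem [17] states that, for a centered Gaussian vector $X$ and a convex set $K$ symmetric about the origin, $P(\lambda v+X\in K)$ does not increase with $\lambda\ge0$. Hence $M$ does not increase with $h_0$.

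## III. The analysis

Consider a frequency sub-band with no surviving outlier and with published limit $h_{95}$. In addition to the model of Sec. II B, I assume the following.

- **(i)** The threshold satisfies $6.7\le t\le9$.
- **(ii)** The responses satisfy $w\ge3/4$, so that $s\le0.28$.
- **(iii)** The factor $m$ is independent of orientation and noise, is at least 0.9, and has standard deviation at most 0.05.
- **(iv)** At $h_0=h_{95}$, at most 5% of signals with uniform $\xi$ and $\psi$ are missed.

Conditions (i)–(iii) are examined in App. B. Condition (iv) is the standard meaning of a population-averaged UL and is discussed in App. A.

The main result is that, **for every $\iota$ and $\psi$,**

$$\boxed{\,h_0<\frac{1.27\,h_{95}}{\sqrt{1+6\xi^2+\xi^4+s(1-\xi^2)^2\cos4\psi}}\,}\tag{4}$$

**at 95% confidence.** More precisely, a signal of that orientation that violates Eq. (4) is missed with probability below 0.05. The probability is over the noise and the position in the grid cell, as for the published limit.

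The derivation has three steps. The first bounds $M$ from both sides. The second uses the lower bound to constrain $\kappa$ from the published UL. The third inserts this constraint in the upper bound.

### A. Bounds on the miss probability

Let $\Phi$ be the standard normal distribution function. Two inequalities are proved in App. C. For any direction of $v$,

$$M\ge0.325+0.3\,(t-b)\qquad\text{if } b\ge0.79\,t .\tag{5}$$

For the upper bound, write $b=\bar b\,m$, $\gamma=3/(8t)$ and $a=\bar b+3\gamma-t$. The average over $m$ satisfies

$$\langle M\rangle\le U\equiv\Phi(-a)+0.121\left[(0.05\,\bar b)^2+6\gamma^2\right]\qquad\text{if } a\ge0.4 .\tag{6}$$

### B. Information in the published limit

Define $\beta=t+5/12$ and $x_0=16\beta/17$. I claim that

$$\kappa h_{95}>x_0 .\tag{7}$$

By monotonicity and condition (iv), it suffices to show that more than 5% of an isotropic population is missed when $\kappa h_0=x_0$.

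Every signal in that population satisfies

$$M\ge0.2+0.15\,\frac{\beta^2-b^2}{\beta}.\tag{8}$$

For $b\ge0.79t$, this follows from Eq. (5), which reads $M\ge0.2+0.3(\beta-b)$, and from $b\le(b^2+\beta^2)/(2\beta)$.

For $b<0.79t$, monotonicity and Eq. (5) give $M\ge0.325+0.063t$. Conditions (ii) and (iii) give $b^2\ge0.81\times0.72\,x_0^2>0.512\beta^2$. The right side of Eq. (8) is then below $0.2305+0.0732t$, which is less than $0.325+0.063t$ for $t\le9$. This proves Eq. (8).

Now take the quarter of the population with $\xi\le1/4$. The term in $\cos4\psi$ averages to zero, so on this quarter

$$\langle b^2\rangle=x_0^2\,\langle m^2\rangle\left(1+\frac18+\frac1{1280}\right)\le1.1286\,x_0^2<\beta^2 .$$

By Eq. (8), more than 20% of these signals are missed. They make up more than 5% of the whole population, which proves Eq. (7).

### C. Limit at fixed orientation

Fix $\iota$ and $\psi$, and suppose that $h_0g_\psi\ge r\,h_{95}$ for some number $r$. Eqs. (3) and (7) give $\bar b>rx_0$. By monotonicity, the miss probability is at most $U$ evaluated at $\bar b=rx_0$.

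It remains to bound $U$ for all allowed $t$. In $a$, replace the convex function $3\gamma=9/(8t)$ by its tangent at $t=6.7$. The tangent exceeds 0.167 at $t=6.7$ and 0.110 at $t=9$. This replacement can only lower $a$ and raise $U$.

Both $a>0$ and $\bar b$ are now linear in $t$, so every term of $U$ is convex in $t$. The maximum is therefore at an end of the interval. Table I gives the end values.

**Table I.** Evaluation of Eq. (6). Each pair refers to $t=6.7$ and $t=9$. The values of $a$ are rounded down and those of $U$ up.

| $r$ | $\bar b$ | $a$ | $U$ |
|---|---|---|---|
| 1.27 | 8.507, 11.256 | 1.973, 2.365 | 0.0485, 0.0487 |
| 1.11 | 7.435, 9.838 | 0.901, 0.947 | 0.203, 0.203 |
| 1.05 | 7.033, 9.306 | 0.499, 0.415 | 0.327, 0.367 |

The first row has $U<0.05$, which completes the proof of Eq. (4).

The other rows apply to glitching pulsars, whose data are searched in separate segments. Suppose that the amplitude and orientation survive the glitches, and that the noise and grid offsets of different segments are independent. The miss probabilities then multiply. Since $0.203^2<0.05$ and $0.367^3<0.05$, null results in $K$ segments give

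$$h_0<r_K\max_{k\le K}\frac{h_{95,k}}{g_{\psi,k}},\qquad r_2=1.11,\quad r_3=1.05 .\tag{9}$$

This is stronger than Eq. (4) when the segments have similar sensitivity.

## IV. Selected targets

Seven of the O2 targets have inclinations fitted to X-ray images of their wind tori [8]. They are listed in Table II. As in Ref. [1], the torus axis is taken to be the spin axis.

The measured position angles are not used, and each pulsar is assigned its least favorable $\psi$. The new limit is then $R\,h_{95}$, with

$$R=\frac{1.27}{\sqrt{1+6\xi^2+\xi^4-s_{\max}(1-\xi^2)^2}} .\tag{10}$$

**Table II.** Declination, inclination and the bound on $s$ from App. B. Inclinations are from Ref. [8], with errors added in quadrature. The Crab entry is the two-torus average adopted in Ref. [1].

| Name | $\delta$ [deg] | $\iota$ [deg] | $s_{\max}$ |
|---|---|---|---|
| J0534+2200 (Crab) | 22.0 | 62.2 ± 2.2 | 0.195 |
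| J0835−4510 (Vela) | −45.2 | 63.6 ± 0.6 | 0.075 |
| J2229+6114 | 61.2 | 46.0 ± 6.3 | 0.02 |
| J0205+6449 | 64.8 | 91.6 ± 2.5 | 0.02 |
| J0537−6910 | −69.2 | 92.8 ± 0.9 | 0.01 |
| J0540−6919 | −69.3 | 92.9 ± 0.6 | 0.01 |
| J1833−1034 | −10.6 | 85.4 ± 0.3 | 0.24 |

## V. Results

### A. Pulsars of unknown orientation

Eq. (4) replaces each published number by an exclusion curve, with no astrophysical input. Even at $s=0.28$, one has $R<1$ for $\xi>0.37$, which is 63% of all orientations. At the median orientation $R\le0.82$, and for a face-on star $R=0.45$.

Since $g_\psi^2\ge(1-s)g^2$, it also follows that

$$H_0<\frac{0.635\,h_{95}}{\sqrt{1-s}}<0.75\,h_{95}.\tag{11}$$

This bounds the wave amplitude at the Earth, with 95% coverage at every orientation.

### B. Upper limits for the selected targets

Table III gives the factors $R$ and their effect on the O2 limits. The published numbers are medians over sub-bands, and a common factor carries over to the median. Sub-bands dominated by instrumental lines lie outside the model.

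**Table III.** Factors multiplying the ULs on amplitude and ellipticity ($R$) and on power ($R^2$). The last three columns refer to O2, with $h_{95}$ and $h_{\rm sd}$ from Ref. [4]. AG and BG denote the segments after and before a glitch.

| Name | $R$ | $R^2$ | $h_{95}$ | $Rh_{95}$ | $Rh_{95}/h_{\rm sd}$ |
|---|---|---|---|---|---|
| Crab (AG) | **0.850** | 0.72 | $1.31\times10^{-25}$ | $1.11\times10^{-25}$ | 0.08 |
| Vela | **0.861** | 0.74 | $8.82\times10^{-25}$ | $7.59\times10^{-25}$ | 0.22 |
| J2229+6114 | **0.626** | 0.39 | $1.39\times10^{-25}$ | $8.70\times10^{-26}$ | 0.26 |
| J0205+6449 (BG) | 1.280 | 1.64 | $3.19\times10^{-25}$ | $4.08\times10^{-25}$ | 0.59 |
| J0537−6910 | 1.268 | 1.61 | $5.59\times10^{-26}$ | $7.09\times10^{-26}$ | 2.4 |
| J0540−6919 | 1.267 | 1.61 | $1.47\times10^{-25}$ | $1.86\times10^{-25}$ | 3.7 |
| J1833−1034 | 1.419 | 2.01 | $1.96\times10^{-25}$ | $2.78\times10^{-25}$ | 0.77 |

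The limits improve for the first three pulsars. Raising $\iota$ by one standard deviation raises $R$ by 0.04, 0.01 and 0.07, respectively. The improvement persists for any inclination below $68^\circ$. Calibration and injection uncertainties are inherited from the published ULs.

The other four pulsars are nearly edge-on. For them a population average does not give 95% coverage at the actual orientation (App. A), and Table III supplies limits that do. The O2 limits for J0205+6449 and J1833−1034 remain below the spin-down limit.

Because $R$ does not depend on $\kappa$, the same factors apply to later runs under conditions (i)–(iv). For the Crab, the O4ab result $h_{95}\lesssim0.02\,h_{\rm sd}$ [7] becomes

$$h_0\lesssim0.017\,h_{\rm sd},\qquad \frac{\dot E_{\rm gw}}{\dot E_{\rm sd}}\lesssim2.9\times10^{-4}.\tag{12}$$

With $h_{\rm sd}=1.4\times10^{-24}$ and $\epsilon_{\rm sd}=7.56\times10^{-4}$ [4], this means $h_0\lesssim2.4\times10^{-26}$ and an ellipticity $\epsilon\lesssim1.3\times10^{-5}$. The latest limits for Vela and J2229+6114 are likewise multiplied by 0.861 and 0.626.

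The tables and configuration details of Ref. [7] were not available to me. Eq. (12) uses the rounded Crab figure as I recall it from that paper's abstract. It also assumes that the UL procedure of the same pipeline in O2 and O3 was retained. The factors $R$ do not depend on the recalled figure.

## VI. Conclusion

A population-averaged narrow-band UL implies a limit for every orientation, given by Eq. (4). With measured inclinations, this lowers the best narrow-band limits known to me for the Crab, Vela and J2229+6114, by 26% to 61% in radiated power. It also gives limits with proper coverage for four edge-on pulsars.

The gain comes from the orientation. The isotropically averaged ULs are not lowered, and targeted searches remain more sensitive to exactly phase-locked signals. Eq. (4) is proved within the stated model and has not been tested by injections into O4 data. The estimate in App. A suggests that such injections could tighten the limits by roughly a further 10%.

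## Appendix A: Comparison with published injections

The estimates in this appendix are checks and play no part in the proof.

For an ideal search with $w=m=1$ and $t\simeq7.2$, one has $M\simeq\Phi(7-b)$. At $\kappa h_0=7.5$, the values of $M$ for $\xi=0,0.05,\dots,0.35$ are

$$0.309,\ 0.289,\ 0.235,\ 0.161,\ 0.087,\ 0.035,\ 0.010,\ 0.002 .$$

Their trapezoidal integral is 0.049, so $\kappa h_{95}\simeq7.5$. An edge-on star at the published UL is thus missed about 31% of the time. A fixed orientation needs $b\simeq8.645$, so the best constant for this ideal search is about 1.15, against the guaranteed 1.27.

Two published injection campaigns give both kinds of limit.

- For the Crab, Ref. [1] found $1.7\times10^{-24}$ with uniform orientations and $1.2\times10^{-24}$ with the nebular geometry. The ratio is about 0.7, while Eq. (10) gives 0.85.
- For Sco X-1 at $\iota\simeq44^\circ$, Ref. [10] found a ratio of about 0.59. Eq. (10) gives about 0.61.

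Neither search meets all the conditions of Sec. III, but both measured gains are at least as large as Eq. (10) predicts.

Condition (iv) is essential. Refs. [4, 5] define their ULs by 95% recovery at fixed $h_0$, and I take the injected orientations to be isotropic, as is standard. To my recollection, some earlier 5-vector analyses instead fixed $H_0$ and converted to $h_0$ with a mean factor, and Ref. [2] found little gain from restricted orientations. Eq. (4) must not be applied to a limit obtained by such a conversion.

## Appendix B: Validation of the conditions

*Threshold.* Without a signal, Eq. (2) gives

$$P(S>t^2)=\frac{e^{-t^2/2}-w\,e^{-t^2/(2w)}}{1-w},$$

which increases with $w$. It equals $7.1\times10^{-10}$ at $t=6.7$, $w=3/4$, and tends to $1.07\times10^{-16}$ at $t=9$, $w\to1$. For an overall false-alarm probability $p$ and $N$ templates, condition (i) therefore holds if

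$$1.1\times10^{-16}\le p/N\le7\times10^{-10}.$$

This covers every O2 analysis except J1028−5819 AG [4], and every O3 5-vector analysis [5]. The O2 Crab ranges observed for 20 months need $N\simeq3\times10^{10}$. At $p=0.01$, this leaves room for about 3000 values of the second frequency derivative, which Ref. [7] also scans.

*Responses.* For uniform sidereal coverage, the antenna patterns of Ref. [15] are orthogonal. Their mean squares for Hanford (H) and Livingston (L) are

$$\begin{aligned}\mathcal B_H&=0.228+0.037\sin^2\delta,&\mathcal A_H&=\mathcal B_H-0.152\cos^4\delta,\\ \mathcal B_L&=0.191-0.017\sin^2\delta,&\mathcal A_L&=\mathcal B_L+0.055\cos^4\delta .\end{aligned}$$

The network values are weighted averages, and $w$ is the smaller of $\mathcal A/\mathcal B$ and its inverse. I assume that Livingston carries at least half the weight, as it did in O2 [4].

The ratio $\mathcal A/\mathcal B$ is monotonic in that weight, so only the two extremes need checking.

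- For equal weights, $0\le\mathcal B-\mathcal A\le0.049$ and $\mathcal B\ge0.209$.
- For Livingston alone, $0\le\mathcal A-\mathcal B\le0.055$ and $\mathcal B\ge0.174$.

Both give $w>3/4$ at every declination. The same two extremes give $s_{\max}$ in Table II. If the Livingston weight were only 0.4, the Crab would still have $w=0.76$ and $R\le0.86$.

*Grid losses.* Consider uninterrupted data and a signal $x\in[0,1/2]$ bins from the nearest Fourier frequency. With half bins estimated by interbinning [16], the recovered fraction of the amplitude is

$$\max\left\{{\rm sinc}\,x,\ \frac{{\rm sinc}\,x+{\rm sinc}(1-x)}{\sqrt2}\right\},\qquad {\rm sinc}\,x=\frac{\sin\pi x}{\pi x}.$$

For uniform $x$ it has mean 0.927, standard deviation 0.045 and minimum 0.864. Half a spin-down bin leaves a phase variance of $\pi^2/720$ and costs about 0.7% more. After normalization, $m>0.92$ and its standard deviation is 0.049, as condition (iii) requires.

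Data gaps may change this scatter. If it were as large as 0.1, still with $m\ge0.9$, Sec. III B would hold with $0.996x_0$ in place of $x_0$. One can then set $m=0.9$ for every signal and apply Eq. (6) without the term in $\bar b^2$. For $r=1.37$ this gives $a\ge1.69$ and $U<0.048$. The three improvements would survive, with $R=0.92$, 0.93 and 0.68.

## Appendix C: Proof of the bounds on the miss probability

Let $\sigma=\|Dv\|/b$, so that $\sqrt3/2\le\sigma\le1$, and let $\varphi=\Phi'$.

*Proof of Eq. (5).* Put $z=-n\cdot Dv/\|Dv\|$ and $\chi=\|n\|^2-z^2$. Then $z$ is standard normal, and $\chi$ is an independent chi-squared variable with three degrees of freedom. Since $\|Dn\|\le\|n\|$,

$$S\le b^2-2b\sigma z+z^2+\chi .$$

Define

$$\tau=t-\frac{\chi}{2t}-\frac{\chi^2}{2t^3},\qquad\Delta=b-\tau .$$

The hypotheses give $b\ge5.29$ and $\Delta\ge-0.21t\ge-1.89$. I show that the miss probability conditional on $\chi$ is at least $0.4-0.3\Delta$.

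This is trivial for $\Delta\ge4/3$. That range includes every $\chi>t^2$, because $\tau$ is then negative.

Otherwise $0\le\tau\le\sqrt{t^2-\chi}$, because $(1-y)(1+y/2)\le\sqrt{1-y}$ on $[0,1]$. The signal is therefore missed whenever

$$q(z)\equiv z^2-2b\sigma z+\Delta(2b-\Delta)\le0 .$$

The function $q$ is convex, and $q(5)\le25-8.66b+8b/3<0$. If $q(z_1)\le0$ for some $z_1<5$, the conditional miss probability is thus at least $\Phi(-z_1)-3\times10^{-7}$. There are two cases.

1. For $-1.89\le\Delta\le0$, take $z_1=\Delta$. Then $q(z_1)=2b\Delta(1-\sigma)\le0$. The function $\Phi(y)-0.4-0.3y$ is concave on $[0,1.89]$ and exceeds 0.003 at both ends. The claim follows.

2. For $0<\Delta<4/3$, take $z_1=1.24\Delta$. Then
$$q(z_1)=\Delta\left[0.5376\Delta-2b(1.24\sigma-1)\right]\le\Delta\,(0.72-0.78)<0 .$$
On the negative axis $\Phi$ is convex and lies above its tangent at $-1$. This gives $\Phi(-1.24\Delta)\ge0.4006-0.3001\Delta$, and the claim follows again.

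Finally, $\langle\chi\rangle=3$ and $\langle\chi^2\rangle=15$. For $t\ge6.7$,

$$\langle\Delta\rangle=b-t+\frac3{2t}+\frac{15}{2t^3}\le b-t+0.25 .$$

Averaging $0.4-0.3\Delta$ over $\chi$ gives Eq. (5).

*Proof of Eq. (6).* Split $Dn$ into its component $\zeta\sim\mathcal N(0,\sigma^2)$ along $v$ and a three-dimensional transverse part.

Conditional on $\zeta$, the transverse part is Gaussian. Its inverse covariance is the restriction of $D^{-2}$ to the transverse space, so its covariance is at least $3/4$ times the identity. It can therefore be written as a centered isotropic Gaussian of variance $3/4$ per component, plus an independent vector. By Anderson's theorem, dropping the second term cannot lower the probability of a centered ball.

With $\chi$ again an independent chi-squared variable with three degrees of freedom, this gives

$$M\le P\left[(b+\zeta)^2+\tfrac34\chi\le t^2\right]\le\langle\Phi(Y/\sigma)\rangle,\qquad Y=t-b-\gamma\chi .$$

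The second step uses $\sqrt{t^2-3\chi/4}\le t-\gamma\chi$.

For $a\ge0.4$ and every real $y$,

$$\Phi(y/\sigma)\le Q(y)\equiv\Phi(-a)+\varphi(a)(y+a)+0.121\,(y+a)^2 .$$

To see this, note that $\Phi\le Q$ everywhere by Taylor's theorem, since $\Phi''\le\varphi(1)<0.242$. For $y\le0$ one has $\Phi(y/\sigma)\le\Phi(y)$, which settles that case.

For $y>0$ one has $\Phi(y/\sigma)\le1/2+0.461y$. The function $Q$ is convex, with $Q(0)\ge1/2$ and $Q'(0)=\varphi(a)+0.242a$. This slope increases with $a$ and exceeds 0.465 at $a=0.4$, which settles the other case.

Over $m$ and $\chi$, the variable $Y$ has mean $-a$ and variance at most $(0.05\bar b)^2+6\gamma^2$. Averaging $Q(Y)$ gives Eq. (6).
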